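\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathbb H}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\Db}{\mathbf D}
\newcommand{\h}{\mathbf h}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Wave maps via averaged parallel transport]
{Small data wave maps on hyperbolic space via averaged parallel transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lawrie, Oh and Shahshahani that wave
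maps on $\R\times\Hp^4$ with small critical Sobolev data are globally smooth and
scatter. The harmonic map heat flow and the caloric gauge are replaced by an
explicit frame: we parallel transport a fixed frame from infinity along all the
geodesic rays issuing from a point, and take the mean. The derivatives of this
frame are bounded pointwise by integrals of the curvature, and a single scalar
wave equation then controls the map. The argument is intrinsic, and so it also
covers noncompact targets of bounded geometry.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Hp^4,\h)$ be hyperbolic space, let $\MM=\R\times\Hp^4$ carry the
Lorentzian metric $-dt^2+\h$, and let $\NN$ be a complete Riemannian manifold
without boundary. We assume that the curvature tensor $R$ of $\NN$ and its first
two covariant derivatives are bounded, as is the case when $\NN$ is closed. Wave
maps $u:\MM\to\NN$ are the stationary points of the action
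$\int_\MM\langle\p^\alpha u,\p_\alpha u\rangle$. They solve
\begin{equation}\label{eq:wm}
\Db^\alpha\p_\alpha u=0,
\end{equation}
where $\Db=(D_t,D)$ is the covariant derivative on $u^*T\NN$-valued tensors,
split into its temporal and spatial parts. We prescribe smooth data
$(u,\p_tu)|_{t=0}=(u_0,u_1)$ such that, for some point $u_\infty\in\NN$,
\begin{equation}\label{eq:data}
(u_0,u_1)=(u_\infty,0)\quad\text{outside a compact subset of }\Hp^4 .
\end{equation}
The size of a solution is measured through its space-time differential:
\[
\psi:=(\p_tu,du),\qquad E_k(t):=\sum_{j=0}^k\|D^j\psi(t)\|_{L^2(\Hp^4)} .
\]
Thus $E_k(0)$ is the $H^k\times H^k$ norm of $(du_0,u_1)$, and $E_1$ is the
critical norm.

\begin{thm}\label{t:main}
There is $\eps_0>0$ such that smooth data satisfying \eqref{eq:data} and
$E_1(0)=\eps<\eps_0$ give rise to a unique global smooth wave map
$u:\R\times\Hp^4\to\NN$. It has the following properties.
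\begin{enumerate}
\item \emph{Uniform bounds:} $\sup_{t\in\R}E_k(t)\lesssim E_k(0)$ for $k=1,2,3$.
\item \emph{Space-time bound:}
$\|\psi\|_{L^2_t(\R;\,L^{8/3}_x\cap L^8_x)}\lesssim\eps$.
\item \emph{Pointwise decay:} $\sup_x\dist(u(t,x),u_\infty)\to0$ as
$t\to\pm\infty$.
\item \emph{Scattering:} let $v=\exp_{u_\infty}^{-1}u$, which by \textup{(3)} is
defined for large $|t|$. There are $T_{u_\infty}\NN$-valued solutions $v_\pm$ of
the free wave equation with
\[
\|(v-v_\pm,\p_tv-\p_tv_\pm)(t)\|_{H^2\times H^1}\to0\quad\text{as }t\to\pm\infty .
\]
If $\NN\subset\R^N$ is closed, the same holds for $v=u-u_\infty$, with
$\R^N$-valued $v_\pm$.
\end{enumerate}
\end{thm}

For closed targets, global existence, the bound on $E_1$ and the pointwise decay
constitute the main theorem of Lawrie, Oh and Shahshahani
\cite[Theorem~1.1]{LOS}. Their norms are defined through an isometric embedding
of $\NN$ and are equivalent to ours; see Remark~\ref{r:norms}. The purpose of
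this paper is to give a simpler proof.

\begin{rem}
In \cite[Theorem~4.1]{LOS} the space-time bound, scattering and higher
regularity are expressed through the heat tension field, an auxiliary variable
of the caloric gauge. That variable does not occur here and we do not estimate
it. Parts (1), (2), (4) and Remark~\ref{r:high} give these properties for the
map itself. As in \cite{LOS}, the theorem is stated and proved in dimension
four. We do not pursue the extension to higher dimensions indicated there.
\end{rem}

\begin{rem}
The proof in \cite{LOS} is written for closed targets. Ours needs neither an
embedding of $\NN$ nor a lower bound on its injectivity radius. Besides the
classical local theory for smooth solutions and standard real analysis, it uses
only the linear estimates for \emph{scalar} functions quoted in
Theorem~\ref{t:linear}.
\end{rem}

\subsection{Main ideas}
Energy estimates require no gauge, and they bound $E_1,E_2,E_3$ as soon as
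$\psi\in L^2_tL^8_x$. The whole problem is to obtain this space-time bound. In
order to apply Strichartz estimates one needs a frame $e$ of $u^*T\NN$ with
$\Db e\in L^1_tL^\infty_x$. On $\Hp^4$ the Coulomb frame leads to elliptic and
wave equations for $1$-forms, to which the scalar theory does not apply. In
\cite{LOS} this obstacle is avoided by evolving $u$ under the harmonic map heat
flow. The price is a regularity theory for that flow and its linearization,
followed by the analysis of a coupled system of wave and heat equations. We use
two observations instead.

\subsubsection*{The averaged frame}
Near spatial infinity the fiber of $u^*T\NN$ is the fixed space
$T_{u_\infty}\NN$. Transport it to the point $x$ along the geodesic ray that
leaves $x$ in the direction $\theta$. This gives a linear isometry $P(\theta)$,
and we define $e$ to be the mean of $P(\theta)$ over all $\theta$. When a ray is
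moved, $P$ changes by a line integral of the curvature $F$ of $u^*T\NN$. The
mean of these line integrals is a volume integral, so that
\begin{equation}\label{eq:idea}
|\Db e|\lesssim\frac{\cosh r}{\sinh^3r}*|F|,\qquad |F|\lesssim|\psi|^2 .
\end{equation}
This is the gain of one derivative for which the Coulomb condition is normally
imposed. The frame is only close to orthonormal, but nothing more is needed.

\subsubsection*{One scalar equation}
Since $\p_t$ is parallel, the components $\phi=e^*\p_tu$ solve a scalar wave
equation, and its right-hand side is at least cubic. For $e^*du$ no wave
equation is needed. Up to cubic errors this $1$-form is closed and has
divergence $\p_t\phi$, and the same averaging over rays recovers it from these
data.

\subsection{History and motivation}
On Minkowski space, global regularity for small critical data was proved by
Tataru \cite{Tat} in Besov spaces and by Tao \cite{Tao1,Tao2} in Sobolev spaces,
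the latter for spherical targets and by means of an almost orthogonal change of
frame. More general targets were treated in high dimensions by Klainerman and
Rodnianski \cite{KR}, Shatah and Struwe \cite{SS02}, and Nahmod, Stefanov and
Uhlenbeck \cite{NSU}. Lawrie \cite{L} adapted \cite{SS02} to small perturbations
of the Euclidean metric on $\R^4$. On $\Hp^4$ we know of no proof other than
that of \cite{LOS}, and the later work \cite{LMZ,Li} on $\Hp^2$ also relies on
the caloric gauge. Our outline is that of Shatah and Struwe. In particular, the
use of the Lorentz space $L^{8,2}$ to bound the connection in $L^1_tL^\infty_x$
is their idea.

The closest precedent for our frame is in the work of Tao and Tian \cite{TT} on
singular Yang--Mills fields. They point out that for an abelian group the
average of radial gauges obeys a bound like \eqref{eq:idea}, and they construct
an inductive substitute in the nonabelian case. By not requiring $e$ to be
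orthonormal we can use the plain linear average. Lemma~\ref{l:divcurl} is a
Biot--Savart law (see \cite{DG} for $\Hp^3$). We derive it by averaging the
Poincar\'e homotopy, a device used by Iwaniec and Lutoborski \cite{IL}. The
splitting of $du$ into a gradient and an elliptic remainder is known in the wave
maps literature as dynamic separation; see \cite{Kri}.

\section{Geometric and analytic preliminaries}

\subsection{Notation}
Greek indices refer to $\MM$, with $x^0=t$, and Latin indices to $\Hp^4$. We
write $\Box=\Db^\alpha\Db_\alpha=-D_t^2+D^aD_a$, also for functions. Pointwise
norms are taken with the parallel Riemannian metric $dt^2+\h$. The Lebesgue and
Lorentz norms on $\Hp^4$ are $\|\cdot\|_p$ and $\|\cdot\|_{p,q}$. Unless an
embedding or a chart of $\NN$ is in use, constants depend only on $\dim\NN$ and
the curvature bounds.

Until Section~\ref{s:end}, $u$ is a smooth wave map on $I\times\Hp^4$, where
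$I=[0,t_1]$, and $u=u_\infty$ outside a compact set.

\subsection{Geometry of the domain}
Let $d\theta$ be the uniform probability measure on the unit sphere
$S_x\subset T_x\Hp^4$, and let $\gamma_\theta(r)=\exp_x(r\theta)$. For a
function $k$ on $(0,\infty)$ put $k*f(x)=\int k(\dist(x,y))f(y)\,dy$. In polar
coordinates,
\begin{equation}\label{eq:polar}
\int_{S_x}\int_0^\infty f(\gamma_\theta(r))\,w(r)\,dr\,d\theta
=\frac1{2\pi^2}\Big(\frac{w}{\sinh^3}*f\Big)(x).
\end{equation}
We will mostly meet the kernels
\[
k_j(r):=\frac{\cosh^jr}{\sinh^3r},\qquad j=0,1,2 .
\]

To differentiate such averages we move all the rays by isometries. Fix $(t,x)$
and let $\xi$ be either $\p_t$ or an element of $S_x$. Accordingly, let
$\tau_\sigma$ be the group of time translations, or of hyperbolic translations
along the geodesic tangent to $\xi$. Then $\sigma\mapsto\tau_\sigma(t,x)$ is the
geodesic with initial velocity $\xi$. The curves
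\begin{equation}\label{eq:family}
r\mapsto\Gamma(\sigma,r):=\tau_\sigma(t,\gamma_\theta(r)),\qquad\theta\in S_x,
\end{equation}
are the spatial rays from $\tau_\sigma(t,x)$, and $d\theta$ is the uniform
measure on them. At $\sigma=0$,
\begin{equation}\label{eq:jacobi}
|\p_\sigma\Gamma|+|\na_\sigma\p_r\Gamma|\lesssim\cosh r,\qquad
|\na_\sigma\p_\sigma\Gamma|\lesssim\cosh^2r .
\end{equation}
Indeed, these three vectors are $Z$, $\na_{\dot\gamma_\theta}Z$ and $\na_ZZ$,
where $Z$ is the Killing field generating $\tau_\sigma$. At $(t,x)$ we have
$Z=\xi$ and $\na Z=0$. Along $\gamma_\theta$ it is a Jacobi field, so
$|Z|\le\cosh r$. Integrating the bound $|\na^2Z|\lesssim|Z|$, valid for Killing
fields, gives $|\na Z|\lesssim\cosh r$.

\subsection{Geometry of the map}
Let $F$ be the curvature of $u^*T\NN$. Equation \eqref{eq:wm} and the definition
of the pullback connection give
\begin{equation}\label{eq:system}
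D_t\psi_0=D^a\psi_a,\qquad\Db_\alpha\psi_\beta=\Db_\beta\psi_\alpha,\qquad
F_{\alpha\beta}=R(u)(\psi_\alpha,\psi_\beta).
\end{equation}
In particular $D_t\psi$ is the image of $D\psi$ under a parallel linear map, and
\begin{equation}\label{eq:F}
|\Db\psi|\lesssim|D\psi|,\qquad|F|\lesssim|\psi|^2,\qquad
|\Db F|\lesssim|\psi||D\psi|+|\psi|^3 .
\end{equation}
Moreover $\Box\psi_\beta=[\Db^\alpha,\Db_\beta]\psi_\alpha$. Since the Ricci
tensor of $\MM$ is $-3\h$, this reads
\begin{equation}\label{eq:wave}
\Box\psi_0=F^\alpha{}_0\,\psi_\alpha,\qquad
\Box\psi_a=-3\psi_a+F^\alpha{}_a\,\psi_\alpha .
\end{equation}

\subsection{Function spaces}
We use the inequalities of H\"older and Young in Lorentz spaces \cite{ON}. In
particular, a radial kernel in $L^{4/3,\infty}(\Hp^4)$ maps $L^{p,s}$ to
$L^{q,s}$ when $1<p<4$ and $\frac1q=\frac1p-\frac14$. Set
\[
X:=L^2\cap L^{4,2},\qquad Y:=L^{8/3}\cap L^{8,2}.
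\]
Both spaces embed in $L^4$, and $Y\subset L^8$. We will control $\psi$ in
$L^\infty_tX$ and in $L^2_tY$. For $f\ge0$ define
\[
Q[f](x):=\int_{S_x}\Big(\int_0^\infty f(\gamma_\theta(r))\cosh r\,dr\Big)^2d\theta .
\]

\begin{lem}[Potential estimates]\label{l:pot}
For nonnegative functions $f,g$ on $\Hp^4$,
\begin{align}
\|k_1*(fg)\|_B&\lesssim\|f\|_X\|g\|_B\qquad(B=X\text{ or }Y),\label{eq:p1}\\
\|k_1*(fg)\|_\infty&\lesssim\|f\|_Y\|g\|_Y,\label{eq:p2}\\
\|k_2*(fg)\|_{L^{8/3}+L^8}&\lesssim\|f\|_2\|g\|_Y,\label{eq:p3}\\
\|Q[f^2]\|_4&\lesssim\|f\|_X^2\|f\|_Y^2 .\label{eq:p4}
\end{align}
\end{lem}

\begin{proof}
Split each kernel into a near part, $r\le1$, and a far part, $r>1$. The near
parts of $k_1$ and $k_2$ lie in $L^1\cap L^{4/3,\infty}$. As volume grows like
$e^{3r}$, the far part of $k_1$ lies in $L^2\cap L^\infty$ and that of $k_2$ in
$L^4$.

For \eqref{eq:p1} write $B=L^q\cap L^{p,2}$. H\"older's inequality bounds $fg$
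in $L^{q,2}\subset L^q$ and in $L^m$, where $\frac1m=\frac12+\frac1q$. The near
part maps $L^{q,2}$ into $B$, and the far part maps $L^m$ into
$L^q\cap L^\infty\subset B$. For \eqref{eq:p2}, pair the near part with
$fg\in L^{4,1}$ and the far part with $fg\in L^2$. For \eqref{eq:p3}, the near
part maps $fg\in L^{8/5}$ into $L^{8/3}$ and the far part maps $fg\in L^{8/7}$
into $L^8$.

For \eqref{eq:p4} we use Carlson's inequality
\[
\Big(\int_0^\infty g\,ds\Big)^4\le\pi^2\int_0^\infty g^2\,ds\int_0^\infty s^2g^2\,ds,
\]
which is Cauchy--Schwarz with the weight $\lambda+s^2/\lambda$, optimized in
$\lambda$. Apply it to $f^2$ on each ray, with $s=\sinh r$. Cauchy--Schwarz in
$\theta$ and \eqref{eq:polar} then give
\[
Q[f^2]^2\lesssim(k_1*f^4)\,(\coth*f^4).
\]
By H\"older, $M:=\|f^4\|_1+\|f^4\|_{4/3,1}\lesssim\|f\|_X^2\|f\|_Y^2$. The near
part of $k_1$ maps $L^{4/3}$ to $L^2$ and the far part maps $L^1$ to $L^2$, so
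$\|k_1*f^4\|_2\lesssim M$. The near part of $\coth$ lies in $L^{4,\infty}$ and
the far part is bounded, so $\|\coth*f^4\|_\infty\lesssim M$.
\end{proof}

Let $T$ be a compactly supported section of a bundle with a metric connection.
Integrating along rays and using \eqref{eq:polar}, we find
$|T|\lesssim k_0*|DT|$. Since $k_0\in L^{4/3,\infty}\cap L^{8/7}$, we obtain the
Sobolev inequalities
\begin{equation}\label{eq:sob}
\|T\|_{4,2}\lesssim\|DT\|_2,\qquad\|T\|_8\lesssim\|DT\|_{8/3},\qquad
\|T\|_\infty\lesssim\|DT\|_8 .
\end{equation}
In particular,
\begin{equation}\label{eq:sobpsi}
\|\psi\|_X\lesssim E_1,\qquad\|D^{k-1}\psi\|_4\lesssim E_k,\qquad
\|\psi\|_\infty\lesssim\|D\psi\|_8\lesssim E_3 .
\end{equation}
The products that arise from commuting derivatives will be bounded in terms of
\[
q_1:=|\psi|^2,\qquad q_2:=|\psi||D\psi|+|\psi|^3,\qquad
q_3:=|\psi||D^2\psi|+|D\psi|^2+|\psi|^4 .
\]

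\begin{lem}[Product estimates]\label{l:prod}
If $E_1\le1$, then for $k=1,2,3$
\[
\|q_k\|_2\lesssim\|\psi\|_4E_k\lesssim E_k,\qquad
\|q_k\|_{8/3}\lesssim\|\psi\|_8E_k .
\]
\end{lem}

\begin{proof}
Let $(m,p)=(2,4)$ or $(\frac83,8)$, so that $\frac1m=\frac1p+\frac14$.
Integration by parts gives
$\int|D\psi|^{2m}\lesssim\int|\psi||D^2\psi||D\psi|^{2m-2}$, and hence the
Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:gn}
\big\||D\psi|^2\big\|_m\lesssim\|\psi\|_p\|D^2\psi\|_4 .
\end{equation}
Every other term of $q_k$ is $|\psi|$ times $|D^{k-1}\psi|$ or $|\psi|^k$. So it
remains to check that $\||\psi|^k\|_4\lesssim E_k$ for $k=2,3$. By
\eqref{eq:sob} and \eqref{eq:gn},
\begin{align*}
\big\||\psi|^2\big\|_4&\lesssim\|\psi\|_4\|D\psi\|_4\lesssim\|D\psi\|_4,\\
\big\||\psi|^3\big\|_4&\lesssim\big\||\psi|^2\big\|_4\|D\psi\|_4
\lesssim\|D\psi\|_4^2\lesssim\|D^2\psi\|_4 .\qedhere
\end{align*}
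\end{proof}

\begin{rem}[Equivalence of norms]\label{r:norms}
Suppose that $\NN\subset\R^N$ is closed, or that $u$ takes values in a compact
subset of a chart. Define $\widetilde E_k$ with the componentwise derivative
$\na$ in place of $D$. We have $D=\na+S(u)(du,\cdot)$ with $S$ smooth, so
$|D^k\psi-\na^k\psi|\lesssim q_k$ for $k=1,2,3$. This bound and
Lemma~\ref{l:prod} remain true when $q_k$ and $E_k$ are formed with $\na$.
Therefore $E_k\simeq\widetilde E_k$ for $k\le3$ as soon as one of $E_1$,
$\widetilde E_1$ is at most $1$.
\end{rem}

\subsection{The linear wave equation on $\Hp^4$}
Let $\Lambda=\sqrt{-\Delta}$. The spectrum of $\Lambda$ is $[\frac32,\infty)$,
and we use $\|\Lambda^sf\|_2$ as the norm of $H^s$. We quote the Strichartz
estimate of Anker and Pierfelice \cite[Section~5]{AP}, together with a
fractional Sobolev inequality and the boundedness of the Riesz transform
\cite{Str,An}.

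\begin{thm}\label{t:linear}
For scalar functions $f$ on $\Hp^4$,
\begin{gather*}
\|e^{\pm it\Lambda}f\|_{L^2_t(\R;L^q_x)}\lesssim\|f\|_{H^s}
\qquad\text{if }\ 2<q\le6,\ \ s\ge\tfrac52\big(\tfrac12-\tfrac1q\big),\\
\|f\|_{12}\lesssim\|\Lambda^{1/3}f\|_6,\qquad\qquad
\|\na\Lambda^{-1}f\|_p\lesssim\|f\|_p\quad\text{if }\ 1<p<\infty .
\end{gather*}
\end{thm}

\begin{cor}\label{c:str}
If $\phi$ is a smooth compactly supported function on $I\times\Hp^4$, then
\[
\|\phi\|_{L^2_tY}+\|d\Delta^{-1}\p_t\phi\|_{L^2_tY}
\lesssim\|\na_{t,x}\phi(0)\|_2+\|\Box\phi\|_{L^1_tL^2_x}.
\]
\end{cor}

\begin{proof}
By Theorem~\ref{t:linear}, $e^{\pm it\Lambda}$ maps $H^1$ to $L^2_tL^{8/3}_x$,
$H^{5/6}$ to $L^2_tL^6_x$, and $H^{7/6}$ to $L^2_tL^{12}_x$. Apply the real
interpolation functor $(\cdot,\cdot)_{1/2,2}$ to the last two bounds. It
commutes with $L^2_t$ \cite[\S1.18.4]{Tri}, and gives
$H^1\to L^2_tL^{8,2}_x$. Thus $e^{\pm it\Lambda}:H^1\to L^2_tY$. Duhamel's
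formula for $\phi\pm i\Lambda^{-1}\p_t\phi$ now bounds $\phi$ and
$\Lambda^{-1}\p_t\phi$ in $L^2_tY$. Finally, $\na\Lambda^{-1}$ is bounded on $Y$
by interpolation.
\end{proof}

\section{An overview of the proof: wave maps in the averaged frame}

Theorem~\ref{t:main} follows from two a priori estimates, in which the constants
do not depend on $I$.

\begin{prop}[Space-time estimate]\label{p:st}
There is $\delta\in(0,1]$ such that if $\sup_IE_1\le\delta$, then
\[
\|\psi\|_{L^2_t(I;Y)}\lesssim E_1(0)+\big(\sup_IE_1\big)\|\psi\|_{L^2_t(I;Y)}^2 .
\]
\end{prop}

\begin{prop}[Energy estimate]\label{p:en}
If $\sup_IE_1\le1$ and $\|\psi\|_{L^2_t(I;Y)}\le1$, then
$\sup_IE_k\lesssim E_k(0)$ for $k=1,2,3$.
\end{prop}

These are proved in Sections~\ref{s:st} and~\ref{s:proof}, respectively. In this
section we prepare the two tools for the first one.

\subsection{Construction of the frame}
For $(t,x)\in I\times\Hp^4$ and $\theta\in S_x$ we have
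$u(t,\gamma_\theta(r))=u_\infty$ for large $r$, locally uniformly in
$(t,x,\theta)$. Parallel transport in $u^*T\NN$ along this ray, from large $r$
back to $r=0$, is therefore a linear isometry
\[
P(t,x,\theta):T_{u_\infty}\NN\to T_{u(t,x)}\NN
\]
that depends smoothly on $(t,x,\theta)$. The \emph{averaged frame} is the linear
map
\[
e(t,x):=\int_{S_x}P(t,x,\theta)\,d\theta .
\]

\begin{lem}[Pointwise bounds]\label{l:frame}
At every point of $I\times\Hp^4$,
\begin{align}
\int_{S_x}|P-e|\,d\theta&\lesssim\frac1{\sinh^2}*|F|,\label{eq:e0}\\
|\Db e|&\lesssim k_1*|F|,\label{eq:e1}\\
|\Box e|&\lesssim k_2*(|F|+|\Db F|)+Q[\,|F|\,].\label{eq:e2}
\end{align}
\end{lem}

\begin{proof}
Let $\Gamma(\sigma,r)$ be any smooth family of spatial rays. Let
$\Pi(\sigma,r)$ be the parallel transport from infinity to $\Gamma(\sigma,r)$
along $\Gamma(\sigma,\cdot)$, and put
$F_{r\sigma}=F(\p_r\Gamma,\p_\sigma\Gamma)$. From $D_r\Pi=0$ and
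$[D_r,D_\sigma]=F_{r\sigma}$ we get
\[
D_rD_\sigma\Pi=F_{r\sigma}\Pi,\qquad
D_rD_\sigma^2\Pi=(D_\sigma F_{r\sigma})\Pi+2F_{r\sigma}D_\sigma\Pi .
\]
For large $r$ the map $\Pi$ is the identity, so $D_\sigma\Pi$ and
$D_\sigma^2\Pi$ vanish there. Integrating in $r$ gives, in operator norm,
\begin{equation}\label{eq:var}
|D_\sigma\Pi|\le\int_0^\infty|F_{r\sigma}|\,dr,\qquad
|D_\sigma^2\Pi|\le\int_0^\infty|D_\sigma F_{r\sigma}|\,dr
+2\Big(\int_0^\infty|F_{r\sigma}|\,dr\Big)^2 .
\end{equation}

First keep $(t,x)$ fixed and move $\theta$ at unit speed. Then
$|\p_\sigma\Gamma|=\sinh r$, and so
$|\na_\theta P|\lesssim\int_0^\infty|F|\sinh r\,dr$. The $L^1$ Poincar\'e
inequality on $S_x$ and \eqref{eq:polar} yield \eqref{eq:e0}.

Next take the family \eqref{eq:family}, for which
$e(\tau_\sigma(t,x))=\int_{S_x}\Pi(\sigma,0)\,d\theta$. Since
$\tau_\sigma(t,x)$ is a geodesic,
\[
\Db_\xi e=\int_{S_x}D_\sigma\Pi(0,0)\,d\theta,\qquad
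\Db^2e(\xi,\xi)=\int_{S_x}D_\sigma^2\Pi(0,0)\,d\theta .
\]
By \eqref{eq:jacobi} and the Leibniz rule,
\[
|F_{r\sigma}|\lesssim|F|\cosh r,\qquad
|D_\sigma F_{r\sigma}|\lesssim(|F|+|\Db F|)\cosh^2r .
\]
Insert these bounds in \eqref{eq:var} and average using \eqref{eq:polar}.
Letting $\xi$ run through $\p_t$ and an orthonormal basis of $T_x\Hp^4$, we
obtain \eqref{eq:e1} and \eqref{eq:e2}.
\end{proof}

\begin{cor}\label{c:frame}
If $E_1$ is small enough, then the adjoint $e^*$ satisfies
$\frac12|w|\le|e^*w|\le|w|$ for all $w\in T_u\NN$. Moreover, for every function
$f$,
\begin{gather}
\|\Db e\|_X\lesssim E_1^2,\qquad\|\Db e\|_\infty\lesssim\|\psi\|_Y^2,\label{eq:De}\\
\|f\,\Box e\|_2\lesssim E_1\|\psi\|_Y\|f\|_Y+\|\psi\|_Y^2\|f\|_4 .\label{eq:Boxe}
\end{gather}
\end{cor}

\begin{proof}
Since $1/\sinh^2\in L^{2,\infty}$, the right-hand side of \eqref{eq:e0} is at
most $C\|\psi\|_{4,2}^2\lesssim E_1^2$. So $e$ is within $O(E_1^2)$ of an
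isometry, which proves the first claim. The bounds \eqref{eq:De} follow from
\eqref{eq:e1}, \eqref{eq:p1} and \eqref{eq:p2}. By \eqref{eq:F} we have
$|F|+|\Db F|\lesssim g|\psi|$, where $g=|\psi|+|\psi|^2+|D\psi|$ satisfies
$\|g\|_2\lesssim E_1$. Now \eqref{eq:Boxe} follows from \eqref{eq:e2},
\eqref{eq:p3} and \eqref{eq:p4}, because $Y\cdot(L^{8/3}+L^8)\subset L^2$.
\end{proof}

\subsection{Recovering a $1$-form from its divergence and curl}

\begin{lem}\label{l:divcurl}
Let $\omega$ be a $1$-form and $g$ a function on $\Hp^4$, both smooth and
compactly supported. Then
\[
|\omega-d\Delta^{-1}g|\lesssim k_1*\big(|d\omega|+|\dv\omega-g|\big).
\]
\end{lem}

\begin{proof}
The operator $\Delta^{-1}$ is convolution with the Green's function $G$, which
is determined by $G'=k_0/(2\pi^2)$ and $G(\infty)=0$. Hence
$|d\Delta^{-1}(\dv\omega-g)|\lesssim k_0*|\dv\omega-g|$, and since $k_0\le k_1$
we may assume that $g=\dv\omega$. Let $f=\Delta^{-1}\dv\omega$. Integration by
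parts and polar coordinates give
\[
f(\tau_\sigma x)=-\int_{S_x}\int_0^\infty\omega(\p_r\Gamma)\,dr\,d\theta,
\]
where $\Gamma$ is the family \eqref{eq:family} associated with $\xi\in S_x$.
Differentiate at $\sigma=0$, using
$\p_\sigma[\omega(\p_r\Gamma)]=\p_r[\omega(\p_\sigma\Gamma)]
-d\omega(\p_r\Gamma,\p_\sigma\Gamma)$. The result is
\[
df(\xi)=\omega(\xi)+\int_{S_x}\int_0^\infty
d\omega(\p_r\Gamma,\p_\sigma\Gamma)\,dr\,d\theta ,
\]
and the last term is $O(k_1*|d\omega|)$ by \eqref{eq:jacobi} and
\eqref{eq:polar}.
\end{proof}

\section{Analysis of the wave equation for $e^*\p_tu$}\label{s:st}

\begin{proof}[Proof of Proposition~\ref{p:st}]
Define a function and a spatial $1$-form by
\[
\phi:=e^*\psi_0,\qquad\omega_a:=e^*\psi_a .
\]
They are smooth, compactly supported, and take values in the fixed Euclidean
space $T_{u_\infty}\NN$. By Corollary~\ref{c:frame},
$|\psi|\lesssim|\phi|+|\omega|$.

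The Leibniz rule and \eqref{eq:system} give
$|d\omega|+|\dv\omega-\p_t\phi|\lesssim|\Db e||\psi|$. Therefore, by
Lemma~\ref{l:divcurl}, \eqref{eq:p1} and \eqref{eq:De},
\[
\|\omega-d\Delta^{-1}\p_t\phi\|_Y\lesssim\|\Db e\|_X\|\psi\|_Y
\lesssim\delta^2\|\psi\|_Y .
\]
For small $\delta$ this error can be absorbed, and at each time
\begin{equation}\label{eq:rec}
\|\psi\|_Y\lesssim\|\phi\|_Y+\|d\Delta^{-1}\p_t\phi\|_Y .
\end{equation}

By \eqref{eq:wave}, the function $\phi$ solves
\[
\Box\phi=e^*F^\alpha{}_0\,\psi_\alpha+2(\Db^\alpha e)^*\Db_\alpha\psi_0
+(\Box e)^*\psi_0 .
\]
Using \eqref{eq:F}, \eqref{eq:De} and \eqref{eq:Boxe}, we find
\[
\|\Box\phi\|_2\lesssim\|\psi\|_8^2\|\psi\|_4+\|\Db e\|_\infty\|D\psi\|_2
+\big\||\psi|\,\Box e\big\|_2\lesssim E_1\|\psi\|_Y^2 .
\]
Also $\|\na_{t,x}\phi\|_2\lesssim\|D\psi\|_2+\|\Db e\|_4\|\psi\|_4\lesssim E_1$.
The proposition now follows from \eqref{eq:rec} and Corollary~\ref{c:str}.
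\end{proof}

\section{Proofs of Proposition~\ref{p:en} and Theorem~\ref{t:main}}\label{s:proof}

\subsection{Energy estimates}
The only point that needs attention is that the linear terms produced by the
curvature of $\Hp^4$ must not cause growth in time. They are the zeroth order
terms of the Lichnerowicz Laplacian, and we include them in the energy.

\begin{proof}[Proof of Proposition~\ref{p:en}]
Let $T_k=D^{k-1}\psi$ for $k=1,2,3$. We claim that
\begin{equation}\label{eq:Tk}
\Box T_k=W_kT_k+G_k,\qquad|G_k|\lesssim|\psi|q_k,\qquad
|D_tT_k|\lesssim|D^k\psi|+q_k,
\end{equation}
where $W_k$ is a parallel symmetric endomorphism acting on the tensor indices.

By a \emph{term of weight $m$} we mean a product of at least three factors
$D^{j_i}\psi$, with $\sum(j_i+1)=m$, contracted with copies of $R$ and its
derivatives. By \eqref{eq:system} and $[D_t,D_a]=F_{0a}$, the tensor $D_tT_k$ is
a parallel linear function of $D^k\psi$ plus terms of weight $k+1$. Next, let
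$\RR_{ac}$ denote the curvature of $\Hp^4$ acting on the indices of a tensor
$T$. Since it is parallel,
\begin{equation}\label{eq:comm}
\Box D_cT=D_c\Box T+\big(-3D_cT+2\RR^a{}_cD_aT\big)
+2F^\alpha{}_c\Db_\alpha T+(\Db^\alpha F_{\alpha c})T .
\end{equation}
The expression in the large parentheses is a parallel endomorphism applied to
$DT$. It is symmetric because $\RR_{ac}$ is skew-adjoint and antisymmetric in
$a,c$. Starting from \eqref{eq:wave}, we obtain by induction the equation in
\eqref{eq:Tk}, where $G_k$ is a sum of terms of weight $k+2$ involving at most
$k-1$ derivatives of $R$. Terms of weight $k+2$ are $O(|\psi|q_k)$ and terms of
weight $k+1$ are $O(q_k)$. This proves \eqref{eq:Tk}.

Now let
\[
H_k(t):=\int_{\Hp^4}|D_tT_k|^2+|DT_k|^2+\langle W_kT_k,T_k\rangle .
\]
By \eqref{eq:Tk} and Lemma~\ref{l:prod} we have $\|\Db T_k\|_2\lesssim E_k$.
Hence $|H_k|\lesssim E_k^2$, and clearly $\|D^k\psi\|_2^2\le H_k+CE_{k-1}^2$.
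Integration by parts gives
\[
\tfrac12H_k'=\int_{\Hp^4}\langle F_{0a}T_k,D^aT_k\rangle-\langle G_k,D_tT_k\rangle .
\]
Since $|F||T_k|\lesssim|\psi|q_k$ as well, Lemma~\ref{l:prod} yields
\[
|H_k'|\lesssim\|\psi\|_8\|q_k\|_{8/3}E_k\lesssim\|\psi\|_8^2E_k^2 .
\]
Therefore
\[
E_k(t)^2\lesssim E_k(0)^2+E_{k-1}(t)^2+\int_0^t\|\psi\|_8^2E_k^2\,dt' .
\]
The energy $\frac12E_0^2$ is conserved, so the proposition follows from
Gr\"onwall's inequality and induction on $k$.
\end{proof}

\subsection{Conclusion of the argument}\label{s:end}
We recall the classical local theory, which rests on the energy method for
semilinear wave equations; see for instance \cite{SS98}. Smooth data satisfying
\eqref{eq:data} have a unique maximal smooth development, and it equals
$u_\infty$ outside the domain of influence of the compact set in
\eqref{eq:data}. The solution continues past any finite time up to which $\psi$
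stays bounded. For noncompact $\NN$, note that such a bound confines $u$ to a
compact set, by completeness.

\begin{proof}[Proof of Theorem~\ref{t:main}]
By time reversal it suffices to consider $t\ge0$.

\smallskip\noindent\textbf{Step 1: Global existence.}
On the maximal interval of existence $[0,t^*)$, the function
\[
\mu(t):=\sup_{[0,t]}E_1+\|\psi\|_{L^2([0,t];Y)}
\]
is continuous and $\mu(0)=\eps$. If $\mu(t)\le\delta$, then
Proposition~\ref{p:en} followed by Proposition~\ref{p:st} gives
$\mu(t)\le C_0\eps$, for a constant $C_0\ge1$. Take $\eps_0=\delta/(2C_0)$. By
continuity, $\mu\le C_0\eps$ on all of $[0,t^*)$. Proposition~\ref{p:en} and
\eqref{eq:sobpsi} then show that $\|\psi(t)\|_\infty\lesssim E_3(0)$. Hence
$t^*=\infty$, and (1) and (2) hold.

\smallskip\noindent\textbf{Step 2: Pointwise decay.}
The function $t\mapsto\|\psi(t)\|_8$ is square integrable by (2). It is also
Lipschitz, because $\|D_t\psi\|_8\lesssim\|D\psi\|_8\lesssim E_3(0)$. So it
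tends to zero. The image of every ray from $x$ is a curve joining $u(t,x)$ to
$u_\infty$. Averaging the lengths of these curves, we get
\[
\dist(u(t,x),u_\infty)\lesssim(k_0*|du(t)|)(x)\lesssim\|\psi(t)\|_8\to0 .
\]

\smallskip\noindent\textbf{Step 3: Scattering.}
For either choice of $v$, and for $t\ge t_0$ with $t_0$ large, equation
\eqref{eq:wm} implies the componentwise bound $|\Box v|\lesssim|\psi|^2$. By
(2) we have $\psi\in L^2_tL^4_x$, so $\Box v\in L^1_t([t_0,\infty);L^2_x)$. Let
$U(t)$ be the free wave group, which is unitary on each $H^{j+1}\times H^j$. By
Duhamel's formula, $U(-t)(v,\p_tv)(t)$ converges in $H^1\times L^2$ as
$t\to\infty$. By (1) and Remark~\ref{r:norms} it is bounded in $H^3\times H^2$.
By interpolation it converges in $H^2\times H^1$, which is (4).
\end{proof}

\begin{rem}\label{r:high}
The space-time bound also holds two derivatives higher: $\chi=D_t^2\psi$
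satisfies $\|\chi\|_{L^2_t(\R;Y)}\lesssim E_3(0)$. Indeed, commuting $D_t$
through \eqref{eq:system} and \eqref{eq:wave} produces no curvature terms from
the domain, and counting weights as above gives
\[
|\Box\chi_0|\lesssim|\psi|q_3,\qquad
|D_t\chi_0-D^a\chi_a|+|D_a\chi_b-D_b\chi_a|\lesssim|\psi|q_2,\qquad
\|\Db\chi\|_2\lesssim E_3 .
\]
Since $|\na q_2|\lesssim q_3$, we have $\|q_2\|_X\lesssim E_3$ by \eqref{eq:sob}
and Lemma~\ref{l:prod}. Now repeat Section~\ref{s:st} with $\phi=e^*\chi_0$ and
$\omega_a=e^*\chi_a$. The two estimates there become
\begin{align*}
\|\chi\|_Y&\lesssim\|\phi\|_Y+\|d\Delta^{-1}\p_t\phi\|_Y+E_3\|\psi\|_Y,\\
\|\Box\phi\|_2&\lesssim E_3\|\psi\|_Y^2+E_1\|\psi\|_Y\|\chi\|_Y .
\end{align*}
On every compact interval, Corollary~\ref{c:str} gives
$\|\chi\|_{L^2_tY}\lesssim E_3(0)+\eps^2\|\chi\|_{L^2_tY}$, and the last term is
absorbed if $\eps_0$ is small.
\end{rem}

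\end{document}
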